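\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stable nonlocal minimal cones in dimension five]{Area bounds and rigidity for stable\\ nonlocal minimal cones in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For small $s$, we prove that every stable or minimizing cone for the $H^s$-nonlocal perimeter in $\R^5$ has a link of area less than $30$, about $1.52$ times the area of an equator. We deduce that such a cone is a half-space whenever its boundary is symmetric about the vertex.

It follows that, for small $s$, even or odd minimizers of the fractional Allen--Cahn energy in $\R^5$ are one-dimensional. So are odd monotone solutions in $\R^6$ with limits $\pm1$.
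\end{abstract}

\maketitle

\section{Introduction}

Phase coexistence with long-range interactions is modelled by the energy
$$\mathcal E(u;\Omega):=\frac12\iint_{\R^{2n}\setminus(\R^n\setminus\Omega)^2}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy+\int_\Omega W(u)\,dx,$$
where $W$ is a double-well potential. Savin and Valdinoci \cite{SV1,SV2} showed that, for $s\in(0,1/2)$, the level sets of minimizers converge at large scales to the nonlocal minimal surfaces of \cite{CRS}. The regularity of these surfaces, and the symmetry of entire minimizers of $\mathcal E$, both depend on one question: in which dimensions are stable, or minimizing, cones flat?

Minimizing cones are flat in the plane \cite{SV3}. For $s$ close to $1/2$ they are flat up to dimension $7$ \cite{CV}, and so are stable cones with smooth link \cite{CCS1,DSTV}. The Simons cone in $\R^8$ is minimizing for every $s$ \cite{dPW}.

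The picture is different for small $s$. D\'avila, del Pino and Wei \cite{DDW} found that their Lawson cones are unstable for $n\le6$ and stable for $n=7$, and Palatucci \cite{P} proved that one of them is minimizing in $\R^7$. Tsiamis \cite{T} proved flatness in $\R^3$ and raised the cases $n=4,5,6$. This paper concerns $n=5$.

Let $n\ge4$, and let $E\subset\R^n$ be a cone such that $E$ and its complement both have positive measure. Its \emph{link} is $\Gamma:=\partial E\cap\Sp^{n-1}$, where $\partial E$ is the boundary in the sense of measure, and $\nu$ is its inner normal. We call $E$ a \emph{stable cone} if the following conditions hold.
\begin{itemize}
\item $\Gamma$ is a smooth hypersurface outside a closed set $Z$ of Hausdorff dimension at most $n-4$, and $\sup_{x,r}r^{2-n}\HH^{n-2}(\Gamma\cap B_r(x))<\infty$.
\item The nonlocal mean curvature of $E$ vanishes on the cone $M$ over $\Gamma\setminus Z$.
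\item For every Lipschitz function $\varphi$ with compact support in $M$,
\begin{equation}\label{stab}
\iint_{M\times M}\frac{1-\nu(X)\cdot\nu(Y)}{|X-Y|^{n+2s}}\,\varphi(X)^2\le\frac12\iint_{M\times M}\frac{|\varphi(X)-\varphi(Y)|^2}{|X-Y|^{n+2s}}.
\end{equation}
\end{itemize}
For $Z=\varnothing$ this is the usual notion \cite{DDW,CCS1}. The definition also covers \emph{every minimizing cone}. Indeed, minimizers are smooth outside a set of dimension at most $n-3$ \cite{CRS,BFV,SV3}, they satisfy a Euclidean perimeter bound \cite{CSV}, and \eqref{stab} is their second variation on the regular part \cite{DDW,FFMMM}.

Our first result needs no symmetry.

\begin{thm}\label{AREA}
There exists $s_o>0$ such that, if $s\in(0,s_o)$, the link of every stable cone in $\R^5$ satisfies
$$\HH^3(\Gamma)<30.$$
\end{thm}

An equator has area $2\pi^2=19.73\ldots$, while the least area of an antipodally symmetric boundary which bisects $\Sp^4$ is $30.25\ldots$ This comparison is the starting point of the next result.

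\begin{thm}\label{FLAT}
There exists $s_o>0$ such that, if $s\in(0,s_o)$, every stable cone $E\subset\R^5$ with $\partial E=-\partial E$ is a half-space.
\end{thm}

The hypothesis says that $\partial E$ is a union of lines. It is satisfied by all Lawson cones, so Theorem \ref{FLAT} is false in $\R^7$ by \cite{DDW,P}. Unlike the invariance assumed in \cite{DDW}, it does not reduce the number of variables. It also places no restriction on the topology of the link.

For phase transitions we obtain the following consequence. Part (ii) is a statement of De Giorgi type.

\begin{corollary}\label{AC}
Let $W(u)=(1-u^2)^2/4$ and $s\in(0,s_o)$.
\begin{itemize}
\item[(i)] Let $u:\R^5\to[-1,1]$ minimize $\mathcal E$ in every bounded domain. If $u(-x)=u(x)$, then $u$ is constant. If $u(-x)=-u(x)$, then $u$ is one-dimensional.
\item[(ii)] Let $u:\R^6\to[-1,1]$ solve the Euler--Lagrange equation of $\mathcal E$. Assume that $u(-x)=-u(x)$, that $\partial_6u>0$, and that $u\to\pm1$ as $x_6\to\pm\infty$. Then $u$ is one-dimensional.
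\end{itemize}
\end{corollary}

These results fall short of the expected classification. We do not prove flatness in $\R^5$ without symmetry, we do not classify cones in $\R^6$, and $s_o$ is not made explicit. For general cones in $\R^5$, Theorem \ref{AREA} reduces the problem to excluding nonflat links of area below $30$.

The proof of Theorem \ref{AREA} starts from the reduction of \eqref{stab} to the link, used in \cite{DDW,CCS1,T}. Our kernels are those of \cite{T}. The new step is to bound the resulting energy from below by replacing its kernel with a positive definite polynomial. This device comes from the linear programming bounds for point configurations \cite{Y,CK}. It turns stability into an inequality between the area of $\Gamma$ and the spherical harmonic expansion of the characteristic function of $E$.

For Theorem \ref{FLAT} there are two cases. If $E=-E$, we use Viana's solution of the isoperimetric problem in projective space \cite{V}. If $-E$ is the complement of $E$, we test stability with the negative part of a component of the normal, in the spirit of \cite{SV3,CSV}.

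Theorem \ref{AREA} is proved in Section \ref{S2}, Theorem \ref{FLAT} in Section \ref{S3}, and Corollary \ref{AC} in Section \ref{S4}. The computations with spherical harmonics are collected in Appendix \ref{APP}. The letter $C$ denotes a constant which may change at each occurrence.

\section{Proof of Theorem \ref{AREA}}\label{S2}

\subsection{Preliminary computations}

We write $\av f$ for the mean of $f$ over $\Sp^{n-1}$. Let $\chi$ be equal to $1$ on $E\cap\Sp^{n-1}$ and to $-1$ on the rest of the sphere. Set
$$\mu:=\frac{2}{|\Sp^{n-1}|}\,\HH^{n-2}|_\Gamma,\qquad m:=\mu(\Gamma).$$
Then every smooth tangent vector field $Y$ on the sphere satisfies
\begin{equation}\label{div}
\int Y\cdot\nu\,d\mu=-\av{\chi\dv Y}.
\end{equation}
From now on, double integrals are taken with respect to $d\mu(x)\,d\mu(y)$. Inside them we abbreviate $f=f(x)$, $f'=f(y)$ and
$$t:=x\cdot y,\qquad \kappa:=\nu\cdot\nu',\qquad 1-\kappa=\tfrac12|\nu-\nu'|^2.$$

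Let $\beta:=(n-2-2s)/2$ and $P_s(\tau,t):=3(2\cosh\tau-2t)^{-(n+2s)/2}$. The factor $3$ only simplifies later formulas. We define
$$A_s(t):=\int_\R P_s\,d\tau,\qquad B_s(t):=\int_\R\cosh(\beta\tau)\,P_s\,d\tau,\qquad D_s:=B_s-A_s\ge0.$$
Since $2\cosh\tau-2t=4\sinh^2(\tau/2)+|x-y|^2$, we have
\begin{equation}\label{ker}
\begin{gathered}
C^{-1}|x-y|^{1-n-2s}\le A_s\le B_s\le C|x-y|^{1-n-2s},\\
D_s+\int_\R\tau^2P_s\,d\tau\le C|x-y|^{3-n-2s},\qquad|\nabla_yD_s|\le C|x-y|^{2-n-2s},
\end{gathered}
\end{equation}
for $s\in[0,1/2)$, with $C=C(n)$. In particular $\iint D_s<\infty$, by the area growth of $\Gamma$. Finally, let
$$q(x):=\int B_s(1-\kappa)\,d\mu(y),\qquad[f]^2:=\frac12\iint B_s(f-f')^2.$$

Translations preserve the equation, so the components of $\nu$ are Jacobi fields (see \cite{DDW,T}). After integration in the radial variable, this reads
\begin{equation}\label{jac}
{\rm PV}\int B_s(x\cdot y)\big(\nu(x)-\nu(y)\big)\,d\mu(y)=q(x)\,\nu(x)\qquad\text{for }x\in\Gamma\setminus Z.
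\end{equation}

\begin{lemma}\label{link}
Let $E\subset\R^n$ be a stable cone. Fix $e\in\Sp^{n-1}$, and let $h:=\nu\cdot e=h_+-h_-$.
\begin{itemize}
\item[(i)] We have $\int q\,d\mu<\infty$ and $\iint A_s(1-\kappa)\le\iint D_s\,\kappa$.
\item[(ii)] We have $\int h_-V_s\,d\mu\le0$, where
$$V_s(x):=\int\big(A_s(x\cdot y)\,h_+(y)+D_s(x\cdot y)\,h(y)\big)\,d\mu(y).$$
\item[(iii)] If $h\ge0$, then either $h\equiv0$ or $E$ is a half-space.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi$ be Lipschitz with compact support in $\Gamma\setminus Z$, and let $\eta\in C^\infty_c(\R)$ satisfy $\int\eta^2=1$. We apply \eqref{stab} to
$$\varphi(e^ax):=e^{-\beta a}\,\psi(x)\,T^{-1/2}\eta(a/T).$$
Write $Y=e^{a+\tau}y$, integrate in $a$, and symmetrize in $\tau$. With $R(b):=\int\eta(a)\eta(a+b)\,da$, we get
$$\int q\psi^2\,d\mu\le\iint\int_\R P_s\Big(\frac{\psi^2+\psi'^2}{2}\cosh(\beta\tau)-\psi\psi'R(\tau/T)\Big)\,d\tau.$$
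Since $0\le1-R(b)\le Cb^2$, by \eqref{ker} we may let $T\to\infty$. This gives
\begin{equation}\label{ls}
\int q\psi^2\,d\mu\le\frac12\iint A_s(\psi-\psi')^2+\iint D_s\psi^2.
\end{equation}

Next we remove the restriction on the support. Because $\dim Z<n-3-2s$, we can cover $Z$ by finitely many balls $B_{r_i}$, centered on $Z$, with $\sum r_i^{n-3-2s}$ arbitrarily small. Let $\zeta$ be the minimum of standard cutoffs which vanish on $B_{r_i}$ and equal $1$ outside $B_{2r_i}$. The area growth gives $[\zeta]^2\le C\sum r_i^{n-3-2s}$. So there are Lipschitz functions $\zeta_j$, compactly supported in $\Gamma\setminus Z$, such that
\begin{equation}\label{cut}
0\le\zeta_j\le1,\qquad\zeta_j\to1\ \text{ on }\Gamma\setminus Z,\qquad[\zeta_j]\to0.
\end{equation}
Taking $\psi=\zeta_j$ in \eqref{ls} and using Fatou's lemma, we find $\iint B_s(1-\kappa)\le\iint D_s$. This is (i).

Now let $f$ be any Lipschitz function of $\nu$. By (i), $[f]<\infty$. Then \eqref{cut} and dominated convergence give $[f-f\zeta_j]\to0$. Hence \eqref{ls} holds for $\psi=f$. Moreover, multiplying \eqref{jac} by $f\zeta_j$ and passing to the limit yields
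\begin{equation}\label{wj}
\frac12\iint B_s(h-h')(f-f')=\int qhf\,d\mu.
\end{equation}
For $f=h_-$ this becomes $\int qh_-^2\,d\mu=[h_-]^2+\iint B_s\,h_-h_+'$. Comparing with \eqref{ls} for $\psi=h_-$, we obtain
$$\iint B_s\,h_-h_+'\le\iint D_s\,h_-h_-'.$$
Since $B_sh_+-D_sh_-=A_sh_++D_sh$, this is (ii).

Finally, assume that $h\ge0$. If $h$ vanishes at one regular point, then \eqref{jac} gives $h\equiv0$. Otherwise, let $k$ be any component of $\nu$. We use \eqref{wj} for the field $k$ with $f=k$, and for the field $h$ with $f=k^2/(h+\eps)$. Subtracting,
$$\frac12\iint B_s\,(h+\eps)(h'+\eps)\Big(\frac k{h+\eps}-\frac{k'}{h'+\eps}\Big)^2=\int qk^2\frac{\eps}{h+\eps}\,d\mu.$$
The right side tends to $0$ with $\eps$, so $k/h$ is constant. As $|\nu|=1$, it follows that $\nu$ is constant. This proves (iii).
\end{proof}

For the rest of this section and in Section \ref{S3} we take $n=5$ and $s\le1/16$. The symbol $o(1)$ denotes a quantity which tends to $0$ as $s\to0$, \emph{uniformly with respect to the cone}.

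The kernels are essentially explicit when $s=0$. Put $\xi:=1-t\in[0,2]$ and $z:=\sinh(\tau/2)$. Then $\cosh(3\tau/2)=(1+4z^2)\sqrt{1+z^2}$, so
$$A_0=6\int_\R\frac{(1+z^2)^{-1/2}}{(4z^2+2\xi)^{5/2}}\,dz,\qquad B_0=6\int_\R\frac{1+4z^2}{(4z^2+2\xi)^{5/2}}\,dz.$$
For the weights $1$ and $z^2$, the integral $6\int(\,\cdot\,)(4z^2+2\xi)^{-5/2}dz$ equals $\xi^{-2}$ and $(4\xi)^{-1}$ respectively. Therefore
\begin{equation}\label{zero}
B_0=\frac1{\xi^2}+\frac1\xi,\qquad A_0=\frac1{\xi^2}-\frac1{8\xi}+\varrho,\qquad D_0=\frac9{8\xi}-\varrho,
\end{equation}
where
$$\varrho(t):=6\int_\R\frac{(1+z^2)^{-1/2}-1+z^2/2}{(4z^2+2-2t)^{5/2}}\,dz\ge0.$$
Thus $\varrho$ is a positive mixture of convex functions of $t$ with nonnegative Taylor coefficients. By \eqref{pd} below and Jensen's inequality,
\begin{equation}\label{rho}
\iint\varrho\ge\varrho(0)\,m^2,\qquad\varrho(0)=\frac32\,\frac{\Gamma(5/4)^2}{\Gamma(5/2)}-\frac78=0.052\ldots
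\end{equation}

To compare $s>0$ with $s=0$, we use the following remark. Suppose that $F(x\cdot y)$ is $O(|x-y|^{-5/2})$ and has gradient $O(|x-y|^{-7/2})$. Let $e^T:=e-(e\cdot y)y$. After removing a small ball around $x$, identity \eqref{div} gives
\begin{equation}\label{w11}
\Big|\int F(x\cdot y)\,\nu(y)\cdot e\,d\mu(y)\Big|\le\av{|\dv(Fe^T)|}\le C\|F\|_{W^{1,1}(\Sp^4)}.
\end{equation}
The same holds if $F$ has a second singularity of this type at $-x$.

\begin{lemma}\label{small}
Every stable cone in $\R^5$ satisfies $\int q\,d\mu\le Cm$ and
\begin{equation}\label{main}
\iint\Big(\frac1{\xi^2}-\frac1{8\xi}\Big)(1-\kappa)+\varrho(0)\,m^2\le\frac98\iint\frac\kappa\xi+o(1)\,m.
\end{equation}
\end{lemma}

\begin{proof}
We have $P_s\ge(2\cosh\tau+2)^{-s}P_0$. Also, $A_0$ is bounded from below, and the tails in $\tau$ are uniformly small. This gives the first of the two facts
\begin{equation}\label{conv}
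A_s\ge(1-o(1))A_0,\qquad\|D_s-D_0\|_{W^{1,1}(\Sp^4)}=o(1).
\end{equation}
The second follows from \eqref{ker} by dominated convergence. Then \eqref{w11} shows that
$$\Big|\iint D_0\,\kappa\Big|\le Cm,\qquad\Big|\iint(D_s-D_0)\,\kappa\Big|\le o(1)\,m.$$
Lemma \ref{link}(i) and the bound $B_s\le CA_s$ now give $\int q\,d\mu\le Cm$, as well as
$$\iint A_0(1-\kappa)\le\iint D_0\,\kappa+o(1)\,m.$$
We insert \eqref{zero}. The terms containing $\varrho\kappa$ cancel, and \eqref{rho} yields \eqref{main}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{AREA}}

Expand $\chi=\sum_{l\ge0}\chi_l$ in spherical harmonics, and let $a_l:=\av{\chi_l^2}$. Then $\sum a_l=1$. We use the notation $G_l$ and $\widehat F_l$ of Appendix \ref{APP}.

Define the polynomial $p$ by
\begin{equation}\label{p}
\frac1{\xi^2}-\frac1{8\xi}-p=\frac{(1-2\xi)^2(1-\xi)^2(1-\frac35\xi)^2(1+\frac{283}{40}\xi)}{\xi^2}.
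\end{equation}
The singular terms cancel, and we have exactly
$$p=30.38-115.702\,\xi+187.472\,\xi^2-154.171\,\xi^3+63.084\,\xi^4-10.188\,\xi^5.$$
By \eqref{eig}, $\widehat p_l=0$ for $l\ge6$. The remaining eigenvalues are, to five decimals,
$$(\widehat p_0,\dots,\widehat p_5)=(2.23251,\ 1.17857,\ 0.55309,\ 0.24718,\ 0.08411,\ 0.02714).$$
They are all positive, so $\iint p\ge\widehat p_0m^2$ by \eqref{pd}.

The right side of \eqref{p} is nonnegative, and so is $1-\kappa$. Hence \eqref{main} implies
$$\big(\widehat p_0+\varrho(0)\big)m^2\le\iint\Big(p+\frac9{8\xi}\Big)\kappa+o(1)\,m.$$
Lemma \ref{vec} evaluates the integral on the right. We obtain
\begin{equation}\label{spec}
2.28\,m^2\le\sum_{l\ge1}S_l\,a_l+o(1)\,m,
\end{equation}
where
$$S_l:=\frac{l(l+3)^2\,\widehat p_{l-1}+l^2(l+3)\,\widehat p_{l+1}}{2l+3}+\frac{27}8\Big(1+\frac4{(l+1)(l+2)}\Big).$$

Since $\chi$ takes only the values $\pm1$, its spectrum cannot be concentrated on the first few degrees. More precisely, Lemma \ref{bool}(i) with $d=\pi/6$ gives
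\begin{equation}\label{tri}
\sum_{l\ge1}T_l\,a_l\ge0,\qquad T_l:=1-2G_l(\sqrt3/2)+G_l(1/2).
\end{equation}
The recurrence \eqref{rec} produces the following values, rounded in the last digit.
$$\begin{array}{r|rrrrr}
l&G_l(\sqrt3/2)&G_l(1/2)&T_l&S_l&S_l+\frac{25}4T_l\\\hline
1&0.8660&0.5000&-0.2321&13.212&11.761\\
2&0.6875&0.0625&-0.3125&13.625&11.671\\
3&0.4871&-0.1563&-0.1305&11.192&10.376\\
4&0.2891&-0.1484&0.2734&8.506&10.215\\
5&0.1150&-0.0273&0.7426&5.767&10.408\\
6&-0.0188&0.0706&1.1082&4.495&11.421\\
7&-0.1038&0.0770&1.2847&3.563&11.592\\
8&-0.1397&0.0161&1.2954&3.525&11.622\\
9&-0.1334&-0.0421&1.2248&3.498&11.152\\
10&-0.0975&-0.0489&1.1460&3.477&10.640
\end{array}$$
For $l\ge10$, Lemma \ref{tail} and the last two rows give $|G_l(\sqrt3/2)|\le0.125$ and $|G_l(1/2)|\le0.06$. So $T_l\le1.31$ and $S_l\le3.48$ in that range. Consequently
$$S_l+\tfrac{25}4T_l\le11.77\qquad\text{for every }l\ge1.$$
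Adding $25/4$ times \eqref{tri} to \eqref{spec}, we arrive at $2.28\,m^2\le11.77+o(1)\,m$. Therefore, for small $s$,
\begin{equation}\label{m}
m<2.275.
\end{equation}
Since $\HH^3(\Gamma)=\frac43\pi^2m$ and $\frac43\pi^2\cdot2.275<29.95$, Theorem \ref{AREA} is proved.\qed

\section{Proof of Theorem \ref{FLAT}}\label{S3}

Assume that $\Gamma=-\Gamma$. The function $\chi(y)\chi(-y)$ is locally constant away from $\Gamma$. It does not jump across $\Gamma\setminus(Z\cup-Z)$, since both factors change sign there. As $\HH^3(Z)=0$, it is constant. So $\chi$ is either even or odd.

\subsection{The even case}

We first show that the link nearly bisects the sphere. For smooth links, a result of this kind is proved in \cite{T}, starting from the same identity \eqref{H}.

\begin{lemma}\label{half}
Every stable cone in $\R^5$ satisfies $\av\chi=o(1)$.
\end{lemma}

\begin{proof}
Let $x\in\Gamma\setminus Z$. Taking the scalar product of \eqref{jac} with $x$, we get
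\begin{equation}\label{H}
\int B_s(x\cdot y)\,\nu(y)\cdot x\,d\mu(y)=0.
\end{equation}
By \eqref{zero}, the vector field $Y(y):=B_0(t)(x-ty)$ satisfies
$$\dv Y=(1-t^2)\,\partial_tB_0-4tB_0=3\qquad\text{for }y\ne x.$$
Moreover $|Y|\le C|x-y|^{-3}$, and the mean of $\chi$ over small spheres centered at $x$ tends to $0$. So \eqref{div} gives
$$\int B_0(x\cdot y)\,\nu(y)\cdot x\,d\mu(y)=-3\av\chi.$$
Let $F:=B_0-B_s$. We subtract \eqref{H}, multiply by the cutoff $\zeta_j$ of \eqref{cut}, integrate, and symmetrize. Since $\nu(y)\cdot y=0$, the result is
$$-3\av\chi\int\zeta_j\,d\mu=\frac12\iint F\,\big(\zeta_j(\nu'-\nu)+(\zeta_j-\zeta_j')\nu\big)\cdot(x-y).$$
By \eqref{ker} and the locally uniform convergence of $B_s$ off the diagonal, we have $|F|\le o(1)|x-y|^{-17/4}$. Also $B_s\ge C^{-1}|x-y|^{-4}$. We apply the Cauchy--Schwarz inequality with weight $B_s$ and let $j\to\infty$. This gives
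$$|\av\chi|\,m\le o(1)\Big(\int q\,d\mu\Big)^{1/2}\Big(\iint|x-y|^{-5/2}\Big)^{1/2}.$$
In the last integral we write $1=(1-\kappa)+\kappa$. The first part is at most $C\int q\,d\mu$, and the second is at most $Cm$ by \eqref{w11}. By Lemma \ref{small}, the right side is therefore $o(1)\,m$.
\end{proof}

Suppose that $\chi$ is even. Then $E\cap\Sp^4$ descends to a set of finite perimeter in $\R{\rm P}^4$. Viana's theorem \cite{V} states that, in real projective space, perimeter is minimized at each volume by a tubular neighborhood of a projective subspace $\R{\rm P}^k$, $k\ge0$.

At half volume, the lifts to $\Sp^4$ of the boundaries of these tubes are as follows.
\begin{itemize}
\item For $k=0,3$ we get $\{|x_5|=b\}$, where $b=0.347\ldots$ solves $b^3-3b+1=0$. Its area is $4\pi^2(1-b^2)^{3/2}=32.5\ldots$
\item For $k=1,2$ we get $\Sp^1(\sin\theta)\times\Sp^2(\cos\theta)$, where $\cos^3\theta=1/2$. Its area is $8\pi^2\sin\theta\cos^2\theta=30.25\ldots$
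\end{itemize}
These areas depend continuously on the enclosed volume. So Lemma \ref{half} gives $\HH^3(\Gamma)\ge30.25-o(1)$, which contradicts Theorem \ref{AREA} for small $s$. Hence $\chi$ cannot be even.

\subsection{The odd case}

Suppose now that $\chi$ is odd. Then $a_l=0$ for even $l$, the measure $\mu$ is even, and $\nu(-y)=\nu(y)$. Choose $e\in\Sp^4$ and $\alpha\ge0$ such that $\int\nu\,d\mu=\alpha e$. By \eqref{div}, $\alpha e=4\av{\chi y}$, and therefore $a_1=5\alpha^2/16$.

We claim that the area bound forces $\alpha$ to be large. At $t=1/\sqrt2$ we have
$$G_1=0.7071\ldots,\quad G_3=0.0883\ldots,\quad G_5=-0.1546\ldots,\quad G_6=-0.1191\ldots$$
Lemma \ref{tail} then gives $|G_l|\le0.14$ for $l\ge6$. Using \eqref{m} and Lemma \ref{bool}(ii) with $d=\pi/4$, we find
$$0.76>\frac m3\ge0.29\,a_1+0.86\,(1-a_1).$$
Thus $a_1>1/6$, and so
\begin{equation}\label{alpha}
\alpha>7/10.
\end{equation}

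Let $h:=\nu\cdot e$. We now show that the function $V_s$ of Lemma \ref{link}(ii) is positive, beginning with $s=0$. By \eqref{zero},
$$A_0h_++D_0h=B_0h_+-D_0h_-\ge B_0h_+-\frac9{8\xi}h_-.$$
Since $h_\pm$ and $\mu$ are even, each kernel may be replaced by its even part in $t$. With $w:=1-t^2$, the even parts of $B_0$ and $9/(8\xi)$ are $2/w^2$ and $9/(8w)$. The function
$$2+\Phi,\qquad\Phi:=\Big(\frac9{8w}-2\Big)_+,$$
lies between these two. Hence, by \eqref{w11},
\begin{equation}\label{V}
V_0(x)\ge\int(2+\Phi)\,h\,d\mu\ge2\alpha-\av{|\dv(\Phi e^T)|}.
\end{equation}

To estimate the last term, write $y=tx+\sqrt w\,\omega$ and $e=b_1x+b_2\omega_o$. Here $\omega$ and $\omega_o$ are unit vectors orthogonal to $x$, and $b_1^2+b_2^2=1$. On the set $\{w<9/16\}$, outside which $\Phi$ vanishes,
\begin{align*}
\dv(\Phi e^T)&=b_1\big(w\,\partial_t\Phi-4t\Phi\big)-b_2\sqrt w\,(\omega\cdot\omega_o)\big(t\,\partial_t\Phi+4\Phi\big)\\
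&=b_1\,t\Big(8-\frac9{4w}\Big)-b_2\sqrt w\,(\omega\cdot\omega_o)\Big(\frac9{4w^2}+\frac9{4w}-8\Big).
\end{align*}
The last bracket is positive on this set. The variable $t$ has density $\frac34w$ on $[-1,1]$, and the mean of $|\omega\cdot\omega_o|$ over $\Sp^3$ is $4/(3\pi)$. So, with $d_o:=\arcsin(3/4)$, we have $\av{|\dv(\Phi e^T)|}\le|b_1|N_1+|b_2|N_2$, where
\begin{align*}
N_1&:=\frac34\int_0^{9/16}\Big|8w-\frac94\Big|\,dw=\frac{243}{512}<0.475,\\
N_2&:=\frac2\pi\int_0^{d_o}\Big(\frac94+\frac94\sin^2\theta-8\sin^4\theta\Big)\,d\theta=\frac2\pi\Big(\frac{3d_o}8+\frac{9\sqrt7}{16}\Big)<1.151.
\end{align*}
Since $\sqrt{N_1^2+N_2^2}<5/4$, it follows from \eqref{alpha} and \eqref{V} that $V_0>3/20$ everywhere.

By \eqref{conv} and \eqref{w11}, we have $V_s\ge(1-o(1))V_0-o(1)$, uniformly in $x$. So $V_s>0$ for small $s$, and Lemma \ref{link}(ii) forces $h_-\equiv0$. On the other hand $\int h\,d\mu=\alpha>0$. By Lemma \ref{link}(iii), $E$ is a half-space. This completes the proof of Theorem \ref{FLAT}.\qed

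\section{Proof of Corollary \ref{AC}}\label{S4}

We use three known facts for $s\in(0,1/2)$.
\begin{itemize}
\item[(a)] Let $u$ be a nonconstant global minimizer. Every sequence $u(R_j\,\cdot)$ with $R_j\to\infty$ has a subsequence converging in $L^1_{\rm loc}$ to $\chi_E-\chi_{\R^n\setminus E}$. The set $E$ minimizes the nonlocal perimeter, both phases have positive measure, and the level sets converge locally uniformly to $\partial E$ \cite{SV1,SV2}. Moreover, $E$ is a cone \cite{CCS2}.
\item[(b)] Suppose that, for all large $R$, the transition region of a solution in $B_R$ lies in a slab of width $o(R)$ which separates the two phases. Then the solution is one-dimensional \cite{DSV}. In particular, this applies when all the cones in (a) are half-spaces.
\item[(c)] A solution which is increasing in one direction, with limits $\pm1$, is a global minimizer (see \cite{PSV,DSV}).
\end{itemize}

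In case (i), assume that $u$ is not constant. Every cone given by (a) inherits the parity of $u$, so it is a half-space by Theorem \ref{FLAT}. This is impossible if $u$ is even. If $u$ is odd, (b) gives the conclusion.

In case (ii), $u$ is a minimizer by (c). Every cone $E\subset\R^6$ given by (a) is odd and satisfies $\nu\cdot e_6\ge0$. By Lemma \ref{link}(iii), either $E$ is a half-space or $E=E'\times\R$. In the second case $E'$ is a minimizing cone in $\R^5$ \cite{CRS}. It is odd, so it is a half-space by Theorem \ref{FLAT}. We conclude again by (b).\qed

\appendix

\section{Spherical harmonics on $\Sp^4$}\label{APP}

Let $G_l$ be the zonal harmonic of degree $l$ on $\Sp^4$, normalized by $G_l(1)=1$. Thus $G_0=1$, $G_1=t$, and
\begin{equation}\label{rec}
(l+3)\,G_{l+1}=(2l+3)\,t\,G_l-l\,G_{l-1}.
\end{equation}
By the Funk--Hecke formula, a kernel $F(x\cdot y)$ acts on harmonics of degree $l$ as multiplication by
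$$\widehat F_l:=\frac34\int_{-1}^1F(t)\,G_l(t)\,(1-t^2)\,dt.$$
For $\xi=1-t$ and integers $j\ge-1$, Rodrigues' formula gives
\begin{equation}\label{eig}
\widehat{(\xi^j)}_l=\frac{6\cdot2^j}{(j+2)(j+3)}\,\prod_{i=0}^{l-1}\frac{i-j}{i+j+4}.
\end{equation}
In particular, $\widehat{(\xi^{-1})}_l=3/((l+1)(l+2))$.

If $F$ is smooth and $\widehat F_l\ge0$ for all $l$, then expanding $\mu$ in harmonics shows that
\begin{equation}\label{pd}
\iint F\ge\widehat F_0\,m^2.
\end{equation}
The eigenvalues of each power $t^j$ are nonnegative, by \eqref{rec}. So \eqref{pd} applies to smooth kernels given by a power series in $t$ with nonnegative coefficients.

\begin{lemma}\label{vec}
If $F$ is a polynomial or $F=1/\xi$, then
$$\iint F\kappa=\sum_{l\ge1}\frac{l(l+3)^2\,\widehat F_{l-1}+l^2(l+3)\,\widehat F_{l+1}}{2l+3}\,a_l.$$
For $F=1/\xi$, the coefficient of $a_l$ equals $3\big(1+\frac4{(l+1)(l+2)}\big)$.
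\end{lemma}

\begin{proof}
By \eqref{div}, the $\R^5$-valued measure $\nu\mu$ is the spherical gradient of $\chi$, with respect to the normalized volume. Let $Y$ be a homogeneous harmonic polynomial of degree $l$. On the sphere,
$$\nabla_{\Sp^4}Y=\frac{l+3}{2l+3}\,\nabla Y-\frac l{2l+3}\,\big((2l+3)Yx-\nabla Y\big).$$
The components of the two vector fields on the right are harmonics of degree $l-1$ and $l+1$ respectively. From $\av{|\nabla Y|^2}=l(2l+3)\av{Y^2}$ we see that the two terms have squared norms
$$\frac{l(l+3)^2}{2l+3}\av{Y^2}\qquad\text{and}\qquad\frac{l^2(l+3)}{2l+3}\av{Y^2}.$$
Terms coming from different degrees $l$ are orthogonal. This proves the formula for smooth $F$.

For $F=1/\xi$, we apply it to $(1-\lambda t)^{-1}$ and let $\lambda\uparrow1$. The left side converges by dominated convergence, and the right side by monotone convergence. The last assertion follows from \eqref{eig}.
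\end{proof}

\begin{lemma}\label{bool}
For $d\in(0,\pi/2]$ we have:
\begin{itemize}
\item[(i)] $\sum_l\big(1-2G_l(\cos d)+G_l(\cos2d)\big)\,a_l\ge0$;
\item[(ii)] $\sum_l\big(1-G_l(\cos d)\big)\,a_l\le\frac{4d}{3\pi}\,m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma$ be a uniformly distributed great circle, parametrized by arc length, and let $f(\theta):=\chi(\gamma(\theta))$. The expectation of $f(0)f(\theta)$ is $\sum_lG_l(\cos\theta)\,a_l$. Since $f=\pm1$,
$$1-f(0)f(d)-f(d)f(2d)+f(0)f(2d)=\big(1-f(0)f(d)\big)\big(1-f(d)f(2d)\big)\ge0.$$
Taking expectations gives (i).

For (ii), note that $1-f(0)f(d)=|f(d)-f(0)|$. For a smooth function $g$, the expectation of $|g(\gamma(d))-g(\gamma(0))|$ is at most $d\cdot\frac4{3\pi}\av{|\nabla g|}$. Approximating $\chi$ strictly in $BV$ gives (ii).
\end{proof}

\begin{lemma}\label{tail}
If $|t|<1$ and $j\ge l\ge1$, then
$$G_j^2\le G_l^2+\Big(\frac l{l+3}\Big)^2\frac{(G_{l-1}-tG_l)^2}{1-t^2}.$$
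\end{lemma}

\begin{proof}
Let $Q_l:=G_l^2-2tG_lG_{l-1}+G_{l-1}^2$. By \eqref{rec}, $G_{l+1}-tG_l=\frac l{l+3}(tG_l-G_{l-1})$. Hence
$$Q_{l+1}=\Big(\frac l{l+3}\Big)^2(tG_l-G_{l-1})^2+(1-t^2)G_l^2\le Q_l.$$
Therefore $(1-t^2)G_j^2\le Q_{j+1}\le Q_{l+1}$, which is the claim.
\end{proof}

\end{document}
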